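\documentclass[a4paper,12pt]{article}

\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\lone}[1]{\lvert #1\rvert_{\ell^1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\range}[2]{\llbracket #1,#2\rrbracket}

\begin{document}

\title{A short proof of exponential stability for persistently damped transport on a network of circles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we give a short and elementary proof of a theorem of Chitour, Mazanti and Sigalotti, which states that transport on a network of circles of incommensurable lengths decays exponentially under a persistently exciting damping. As in their theorem, the constants depend neither on the damping signals nor on the exponent $p\in[1,+\infty]$ of the norm. We show that a point mass loses a fixed fraction of itself in a bounded number of turns, and deduce all the $L^p$ estimates by counting its possible arrival times. The argument also covers commensurable lengths when some damping interval is at least as long as their greatest common divisor, and this threshold is sharp.
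\end{abstract}

\tableofcontents

\section{Introduction}

Let $N\geq2$ circles of lengths $L_1,\dotsc,L_N>0$ meet at one point. We study on this network the transport system
\begin{equation}
\label{System}
\left\{
\begin{aligned}
&\partial_tu_i(t,x)+\partial_xu_i(t,x)+\alpha_i(t)\chi_i(x)u_i(t,x)=0, && t\geq0,\ x\in[0,L_i],\\
&u_i(t,0)=\sum_{j=1}^Nm_{ij}u_j(t,L_j), && t\geq0,\\
&u_i(0,x)=u_{i,0}(x), && x\in[0,L_i],
\end{aligned}
\right.
\end{equation}
where $1\leq i\leq N$ and the real matrix $M=(m_{ij})$ redistributes the solution at the junction. Only the first $N_d$ circles are damped. For $i\leq N_d$, $\chi_i$ is the indicator of an interval $[a_i,b_i]\subset[0,L_i]$ of positive length, and for $i>N_d$ we set $\chi_i=0$ and $\alpha_i=0$. The signals $\alpha_1,\dotsc,\alpha_{N_d}$ may switch the damping off, subject to the following condition.

\begin{defi}
For $T\geq\mu>0$, the class $\mathcal G(T,\mu)$ of \emph{persistently exciting signals} consists of the measurable functions $\alpha:\R\to[0,1]$ whose integral over each interval of length $T$ is at least $\mu$.
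\end{defi}

In infinite dimension, a damping that stabilizes a system when it is always active may fail to do so under persistent excitation, since a solution can cross the damped region just when the signal vanishes \cite{HST}. Chitour, Mazanti and Sigalotti showed in \cite{CMS} that, for \eqref{System}, mixing at the junction and one irrational ratio of lengths rule this out. Our purpose is to give a simpler proof of their result, which is the irrational case of the following theorem.

\begin{theo}
\label{Main}
Let $N_d\geq1$, and let $M$ have no zero entry and satisfy $\lone M=\max_j\sum_i\abs{m_{ij}}\leq1$. Assume that some ratio $L_i/L_j$ is irrational or, more generally, that
\begin{equation}
\label{Lengths}
0<n_1L_1+\dotsb+n_NL_N\leq\max_{1\leq i\leq N_d}(b_i-a_i)\qquad\text{for some }n_1,\dotsc,n_N\in\Z.
\end{equation}
Given $T\geq\mu>0$, one can find $C,\gamma>0$ such that the solutions of \eqref{System} obey
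\[
\sum_{i=1}^N\norm{u_i(t)}_{L^p(0,L_i)}\leq Ce^{-\gamma t}\sum_{i=1}^N\norm{u_{i,0}}_{L^p(0,L_i)}
\]
for all $t\geq0$, all $p\in[1,+\infty]$, all data $u_{i,0}\in L^p(0,L_i)$ and all $\alpha_1,\dotsc,\alpha_{N_d}\in\mathcal G(T,\mu)$.
\end{theo}

The only earlier proof that we know is the one in \cite{CMS}. It starts from an explicit formula for the solutions, whose coefficients are indexed by the number of turns made around each circle, and estimates each coefficient through a multi-step recursion. Once these numbers of turns are prescribed, an itinerary that meets the active damping need not be available. The coefficients are therefore split into two families, one controlled by the damping and the other by a binomial bound and Stirling's formula.

We prescribe only the \emph{total} number $k$ of turns, and follow the whole mass issued from one point. Every itinerary is then available, so this mass decays geometrically in $k$. The itineraries have at most $(k+1)^N$ different durations, and the triangle inequality gives the estimate for all $p$ at once. The explicit formula, the recursion, the two families and the binomial estimate are not needed, and $p=+\infty$ requires no separate argument.

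Several ingredients are borrowed. The contraction factor produced by one damped itinerary of bounded length comes from \cite[Lemmas~4.12, 4.15 and~4.18]{CMS}, and a polynomial count of delays appears in \cite[Proposition~4.1]{CMS}. The passage from hyperbolic systems to difference equations is classical \cite{CK}, and nonnegative matrices were used to study time-varying difference equations in \cite{NH}. That exponential stability of such equations does not depend on $p$ was shown in \cite{CMS2} and, more simply, in \cite{BFLP}. Lemma~\ref{LemmLp} below is an instance of this principle, which is also familiar on groups of polynomial growth \cite{Hul}. Our proof does not rely on any of these results.

Section~\ref{SecPrelim} fixes the notion of solution and comments on \eqref{Lengths}. In Section~\ref{SecBound} we bound the solutions by the iterates of a positive operator, and in Section~\ref{SecProof} we prove that these iterates decay. The appendix, which plays no role in the proof, shows that \eqref{Lengths} is sharp.

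\section{Notations and preliminary facts}
\label{SecPrelim}

We write $\N=\{0,1,2,\dotsc\}$, $\R_+=[0,+\infty)$ and $\range ab=[a,b]\cap\Z$. The smallest and largest lengths are $L_{\min}$ and $L_{\max}$, and $L(\mathfrak n)=\sum_in_iL_i$ for $\mathfrak n\in\Z^N$. Vectors of $\R^N$ are compared componentwise and measured by $\lone v=\sum_i\abs{v_i}$. For a measurable $g:\R\to\R^N$, we denote by $\norm g_p$ the $L^p(\R)$ norm of $t\mapsto\lone{g(t)}$.

\subsection{Solutions of the Cauchy problem}

We understand \eqref{System} along characteristics. Thus, after choosing representatives of the data, a solution is a family of functions $u_i:\R_+\times[0,L_i]\to\R$ that satisfies the initial condition for $x>0$, the condition at the junction for $t\geq0$, and
\begin{equation}
\label{Char}
u_i(t+\tau,x+\tau)=u_i(t,x)\exp\left(-\int_0^\tau\alpha_i(t+\sigma)\chi_i(x+\sigma)\,d\sigma\right)
\end{equation}
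for $t\geq0$ and $0\leq x\leq x+\tau\leq L_i$.

For $t<L_{\min}$, these relations give first $u_j(t,L_j)$, then $u_i(t,0)$, and then $u_i(t,x)$ in terms of the data. Repeating this step yields a unique solution, which at each time depends continuously on the data in every $L^p$ norm. The regular solutions of \cite{CMS} satisfy \eqref{Char}, by integration of the equation, and the mild solutions are their limits. Hence the present notion of solution agrees with the one used there.

\subsection{The hypothesis on the lengths}

The additive subgroup $L(\Z^N)$ of $\R$ is either dense or cyclic. If some $L_i/L_j$ is irrational, it is not cyclic, and so \eqref{Lengths} holds. It is therefore enough to prove Theorem~\ref{Main} under \eqref{Lengths}.

If all ratios are rational, then $L(\Z^N)=h_0\Z$, where $h_0>0$ is the greatest common divisor of the lengths, and \eqref{Lengths} says that some damping interval has length at least $h_0$. This is weaker than the condition given for rational ratios in \cite[Hypothesis~4.14]{CMS}, and it does not involve $T$ or $\mu$.

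\section{An upper bound for the solutions}
\label{SecBound}

A value that enters the $i$-th circle at time $s$ leaves it at time $s+L_i$, multiplied by
\[
\varepsilon_i(s)=\exp\left(-\int_0^{L_i}\alpha_i(s+x)\chi_i(x)\,dx\right)\in[e^{-L_{\max}},1].
\]
We describe one turn by the order-preserving linear operator $P$, acting on all functions $g:\R\to\R^N$, given by
\begin{equation}
\label{DefP}
(Pg)_i(s+L_i)=\varepsilon_i(s)\sum_{j=1}^N\abs{m_{ij}}\,g_j(s),\qquad s\in\R,\ i\in\range1N.
\end{equation}
By induction on $k$, the vector $P^kg(t)$ depends only on the values of $g$ on $t-D_k$, where
\[
D_k=\{L(\mathfrak r)\mid\mathfrak r\in\N^N,\ \lone{\mathfrak r}=k\}\subset[kL_{\min},kL_{\max}],\qquad\#D_k\leq(k+1)^N.
\]

\begin{prop}
\label{PropBound}
Set $f_i(t)=\abs{u_{i,0}(L_i-t)}$ for $t\in[0,L_i)$ and $f_i(t)=0$ otherwise. For $t\geq0$ and $p\in[1,+\infty]$, the solution of \eqref{System} satisfies
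\[
\sum_{i=1}^N\norm{u_i(t)}_{L^p(0,L_i)}\leq Ne^{L_{\max}}\sum_{k+1>t/L_{\max}}\norm{P^kf}_p.
\]
\end{prop}

\begin{proof}
Let $w_i(t)=\abs{u_i(t,L_i)}$ for $t\geq0$ and $w_i(t)=0$ for $t<0$. By \eqref{Char}, we have $w_i\leq f_i$ on $(-\infty,L_i)$, while for $s\geq0$
\[
w_i(s+L_i)=\varepsilon_i(s)\abs{u_i(s,0)}\leq(Pw)_i(s+L_i).
\]
Hence $w\leq f+Pw$. Since $P^nw$ vanishes on $(-\infty,nL_{\min})$, iteration gives $w\leq\sum_{k\geq0}P^kf$. The terms with $(k+1)L_{\max}\leq t$ vanish on $[t,+\infty)$. Finally, \eqref{Char} gives $\abs{u_i(t,x)}\leq e^{L_{\max}}w_i(t+L_i-x)$, and we conclude by taking $L^p$ norms in $x$ and summing over $i$.
\end{proof}

\section{Proof of the main result}
\label{SecProof}

After renumbering the damped circles, \eqref{Lengths} provides $\mathfrak n\in\Z^N$ such that $h=L(\mathfrak n)$ belongs to $(0,b_1-a_1]$. We set
\[
J=\lceil T/h\rceil,\qquad K=J\lone{\mathfrak n}+1,
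\]
\[
\eta=e^{-\mu/J},\qquad\delta=e^{-L_{\max}}\min_{i,j}\abs{m_{ij}},\qquad\lambda=1-\delta^K(1-\eta).
\]
The last three constants lie in $(0,1)$. None of the five depends on the signals $\alpha_1,\dotsc,\alpha_{N_d}\in\mathcal G(T,\mu)$, which we now fix.

\subsection{Decay of the mass}

Whatever the starting time, the active damping can be reached in fewer than $K$ turns.

\begin{lemm}
\label{LemmCover}
For every $s\in\R$, there exists $\mathfrak r\in\N^N$ with $\lone{\mathfrak r}<K$ and $\varepsilon_1(s+L(\mathfrak r))\leq\eta$.
\end{lemm}

\begin{proof}
Let $\mathfrak n^+,\mathfrak n^-\in\N^N$ be the positive and negative parts of $\mathfrak n$. For $q\in\range0{J-1}$, the vector $\mathfrak r_q=q\mathfrak n^++(J-q)\mathfrak n^-\in\N^N$ satisfies $\lone{\mathfrak r_q}<K$ and $L(\mathfrak r_q)=L(\mathfrak r_0)+qh$. As $h\leq b_1-a_1$, the $J$ intervals $s+L(\mathfrak r_q)+[a_1,b_1]$ cover an interval of length $Jh\geq T$. The integral of $\alpha_1$ over one of them is thus at least $\mu/J$.
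\end{proof}

The \emph{mass} of a function $g:\R\to\R_+^N$ that vanishes outside a finite set is $S(g)=\sum_{s\in\R}\lone{g(s)}$. Note that $P$ preserves this class of functions and that $S$ is additive on it.

\begin{lemm}
\label{LemmMass}
For every such $g$ and every $k\in\N$, we have $S(P^kg)\leq\lambda^{\floor{k/K}}S(g)$.
\end{lemm}

\begin{proof}
From \eqref{DefP}, $\lone M\leq1$ and the choice of $\delta$, we get
\begin{gather}
S(Pg)=\sum_{s,j}g_j(s)\sum_i\abs{m_{ij}}\varepsilon_i(s)\leq S(g)-\delta\sum_s\bigl(1-\varepsilon_1(s)\bigr)\lone{g(s)},\label{Loss}\\
\lone{Pg(s+L_i)}\geq\delta\lone{g(s)},\qquad s\in\R,\ i\in\range1N.\label{Spread}
\end{gather}
By \eqref{Loss}, $P$ never increases the mass, so it suffices to prove that $S(P^Kg)\leq\lambda S(g)$. By additivity, we may assume that $g$ vanishes except at one time $s$. Take $\mathfrak r$ from Lemma~\ref{LemmCover} and let $r=\lone{\mathfrak r}<K$. Using \eqref{Spread} $r$ times, we find $\lone{P^rg(s+L(\mathfrak r))}\geq\delta^rS(g)$. Then \eqref{Loss}, applied to $P^rg$, gives
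\[
S(P^Kg)\leq S(P^{r+1}g)\leq S(P^rg)-\delta^{r+1}(1-\eta)S(g)\leq\lambda S(g).\qedhere
\]
\end{proof}

\subsection{Decay of the solutions}

\begin{lemm}
\label{LemmLp}
For every measurable $g:\R\to\R_+^N$, $k\in\N$ and $p\in[1,+\infty]$, we have
\[
\norm{P^kg}_p\leq(k+1)^N\lambda^{\floor{k/K}}\norm g_p.
\]
\end{lemm}

\begin{proof}
Fix $t\in\R$, and let $\tilde g$ equal $g$ on the finite set $t-D_k$ and zero elsewhere. By Lemma~\ref{LemmMass},
\[
\lone{P^kg(t)}=\lone{P^k\tilde g(t)}\leq S(P^k\tilde g)\leq\lambda^{\floor{k/K}}\sum_{d\in D_k}\lone{g(t-d)}.
\]
It remains to take $L^p$ norms in $t$ and to use $\#D_k\leq(k+1)^N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
Let $\theta=\lambda^{1/(2K)}\in(0,1)$. Since $\floor{k/K}\geq(k+1)/K-1$, we have $\lambda^{\floor{k/K}}\leq\lambda^{-1}\theta^{2(k+1)}$. Proposition~\ref{PropBound} and Lemma~\ref{LemmLp} yield, with $n=k+1$,
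\[
\sum_{i=1}^N\norm{u_i(t)}_{L^p(0,L_i)}\leq\frac{Ne^{L_{\max}}}\lambda\sum_{n>t/L_{\max}}n^N\theta^{2n}\norm f_p\leq Ce^{-\gamma t}\norm f_p,
\]
where
\[
C=\frac{Ne^{L_{\max}}}\lambda\sum_{n\geq1}n^N\theta^n<+\infty,\qquad\gamma=-\frac{\log\theta}{L_{\max}}>0.
\]
These constants do not depend on $p$, on the data or on the signals. Since $\norm f_p\leq\sum_i\norm{u_{i,0}}_{L^p(0,L_i)}$, the theorem is proved.
\end{proof}

\appendix

\section{Periodic solutions when \eqref{Lengths} fails}

The next construction adapts the example with two circles in \cite[Theorem~B.8]{CMS}. It shows that, if $M$ has positive entries and each of its columns sums to $1$, then the conclusion of Theorem~\ref{Main} holds if and only if \eqref{Lengths} does.

\begin{prop}
Assume that $N_d\geq1$, that $1$ is an eigenvalue of $M$ and that \eqref{Lengths} fails. Then \eqref{System} has a nonzero periodic solution for some $T\geq\mu>0$ and some $\alpha_1,\dotsc,\alpha_{N_d}\in\mathcal G(T,\mu)$.
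\end{prop}

\begin{proof}
Let $\ell=\max_{i\leq N_d}(b_i-a_i)$. As \eqref{Lengths} fails, $L(\Z^N)=T\Z$ for some $T>\ell$. Set $\mu=(T-\ell)/2$. Choose a nonzero $v\in\R^N$ with $Mv=v$, and a nonzero smooth $T$-periodic function $\varphi$ that vanishes outside $[0,\mu]+T\Z$. Every $L_j$ is a multiple of $T$, so the functions $u_i(t,x)=v_i\varphi(t-x)$ form a nonzero periodic solution of the undamped system.

For $i\leq N_d$, let $\alpha_i$ equal $0$ on $[a_i,b_i+\mu]+T\Z$ and $1$ elsewhere. Its integral over any interval of length $T$ is $T-(b_i-a_i)-\mu\geq\mu$, and $\alpha_i(t)\chi_i(x)\varphi(t-x)$ vanishes identically. Hence the functions $u_i$ also solve \eqref{System} with these signals.
\end{proof}

\end{document}
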